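\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\vl}{\underline{v}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\post}[1]{\langle #1\rangle}

\begin{document}

\title{Global Convergence of Gradient EM\\ for Arbitrary Gaussian Location Mixtures}
\author{Claude}
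\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that randomly initialized, over-parameterized gradient EM learns every isotropic Gaussian location mixture in every dimension, with no condition on the separation, the weights or the number of the true components. The fitted components have equal weights, re-estimated only once at the end, and share a variance that is learned along with the means. If the variance is frozen once it becomes small, then for fixed dimension and centers in a fixed ball, Kullback--Leibler error $\epsilon$ needs a number of components and iterations that is quasi-polynomial in $1/\epsilon$. Without freezing we prove convergence at a slower rate. The proof rests on a conservation law. Because the Gaussian density solves the heat equation, gradient EM can contract volume in parameter space only by shrinking the variance, while suboptimal near-stationary points occupy very little volume.
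\end{abstract}

\section{Introduction}

The Expectation-Maximization (EM) algorithm \cite{dempster} is the usual way to fit a latent variable model, and the Gaussian mixture model (GMM) is its best known application. Each iteration computes the posterior memberships of the data and then improves the expected complete-data log-likelihood. Gradient EM \cite{lange} makes this improvement by a single gradient step. Classical theory \cite{wu} gives convergence to stationary points, but does not say whether they fit the data.

Quantitative local guarantees were obtained for two symmetric components in \cite{bwy}. Yan, Yin and Sarkar \cite{yys}, whose paper is our starting point, treat any number of components with known weights and variance. They show that gradient EM converges linearly if the centers are well separated and each initial mean is within nearly half the separation of its own center. These conditions were refined in \cite{zhao,kwon,segol}. All of this work presupposes a good initialization.

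From a random start, EM succeeds for two balanced components \cite{xhm,dtz}. With three or more components of known weight there are bad local maxima, and with many components random initialization fails with high probability \cite{jin}. On the real line, learning the weights restores global convergence \cite{balanov}. That proof counts zeros and is specific to one dimension.

A natural remedy, going back to \cite{dasgupta}, is to fit more components than the truth has. The conjecture that over-parameterization makes randomly initialized EM or gradient EM converge globally is stated in \cite{zhou}, following \cite{chen}. It was proved for a single true Gaussian in \cite{xfd}. In \cite{zhou} it was proved for $n$ fitted components in dimension $d$ when the separation is at least of order $\sqrt{dn}$ and the weights are nearly optimized at every step. With smaller separation and $n$ at most a small power of $d$, a related iteration can stay suboptimal for a time exponential in $d$ \cite{zhang}. We know of no published guarantee that covers arbitrary mixtures when $d\ge2$.

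Another line of work uses infinitely many components, exploiting the concavity of the likelihood in the mixing measure \cite{lindsay}. Methods that update weights and locations from a start with full support have only optimal limits \cite{chizat,ywr}, and for a fixed data set the method of \cite{ywr} does converge \cite{wang}. The weight update is essential there. If only the means move, the limit can be suboptimal even from a Gaussian initial density, as a three-point data set in \cite{wang} shows.

In this paper we keep the weights fixed, as in \cite{yys}, and learn one extra scalar, the common variance. We prove that with enough components this version of gradient EM learns the density of every Gaussian location mixture. The result holds for finitely many components and in discrete time. It needs no injected noise, and the initial means need not cover the true centers. The price is heavy over-parameterization, exponential in a polynomial of the dimension and of the radius of the centers. For well-separated mixtures the bounds of \cite{zhou} are far smaller.

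Our argument does not classify stationary points. We show that the Jacobian determinant of the iteration is controlled by the change in the variance. So long as the variance does not collapse, a random start cannot be funneled into a set of very small volume, and complex analysis shows that the suboptimal near-stationary points form such a set. If the variance does collapse, a log-Sobolev inequality shows that the fit is already good.

Several ingredients have precedents. The heat equation linking location and scale is a known cause of slow estimation rates \cite{ho}, and the splitting of a cluster whose spread exceeds the model variance underlies deterministic annealing \cite{rose}. Tracking the joint density of a deterministic particle system is the idea of \cite{bbg} for Stein variational gradient descent; see also \cite{bala}. Our treatment of the frozen phase follows that pattern. Volume bounds are used in \cite{mjs} to show that gradient descent misses small sets. The new step is that the variance update makes the accumulated volume change telescope.

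Section~\ref{sec:setup} describes the algorithm and Section~\ref{sec:main} states the results. Sections~\ref{sec:pop} and~\ref{sec:sample} derive the population and sample results from a few estimates, which are proved in the appendices.

\section{Problem Setup and Notations}\label{sec:setup}

Let $\phi_v$ be the density of $\mathcal N(0,vI_d)$ and $\bB(r)$ the closed ball of radius $r$ about the origin of $\bR^d$. The data $X$ has density
\[
p^*(x)=\int\phi_1(x-a)\,G^*(da),
\]
where $G^*$ is any probability measure on $\bB(R)$. A GMM with $M$ clusters is the case where $G^*$ has $M$ atoms. The unit variance is a normalization, which the updates do not use.

We fit $p_\theta(x)=\frac1n\sum_{i=1}^n\phi_v(x-\mu_i)$, where $\theta=(\bmu,v)\in\bR^{nd}\times(0,\infty)$. The membership weights are $w_i(x;\theta)=\phi_v(x-\mu_i)/(np_\theta(x))$, and $Q(\theta'|\theta)=\bE\sum_iw_i(X;\theta)\log\phi_{v'}(X-\mu_i')$. The E-step computes
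\begin{equation}\label{eq:estep}
\hat\pi_i=\bE\,w_i,\qquad g_i=\bE[w_i(X-\mu_i)],\qquad \hat v=\frac1d\,\bE\sum_iw_i\|X-\mu_i\|^2 .
\end{equation}
At $\theta'=\theta$ we have $\nabla_{\mu_i'}Q=g_i/v$ and $\partial_{v'}Q=d(\hat v-v)/(2v^2)$. As step sizes we take $1/n$ times the inverse complete-data information, that is, $v$ for the means and $2v^2/(nd)$ for the variance. Population gradient EM is then
\begin{equation}\label{eq:update}
\mu_i^{t+1}=\mu_i^t+g_i(\theta^t),\qquad v^{t+1}=v^t+\frac1n\big(\hat v(\theta^t)-v^t\big).
\end{equation}
Fix a threshold $\vl>0$ and let $\tau=\min\{t:v^t\le\vl\}$. From time $\tau$ on, the variance is frozen and only the means are updated. Up to time $\tau$ the iteration is exactly \eqref{eq:update}.

The output at $\theta$ is $\hat p_\theta=\sum_i\hat\pi_i\phi_v(\cdot-\mu_i)$, in which each component carries its estimated share of the data. These weights are never fed back into the iteration. We measure error by
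\[
F(\theta)=\KL(p^*\|p_\theta),\qquad \hat F(\theta)=\KL(p^*\|\hat p_\theta).
\]

\begin{definition}[Regular initialization]\label{def:init}
Let $\Lambda\ge\max\{4,d,R^2\}$. An initialization is $\Lambda$-regular if $\mu_1^0,\dots,\mu_n^0$ are i.i.d.\ with a density $q(x)\le\exp(\Lambda-\|x\|^2/\Lambda)$, and $v^0$ is independent and uniform on $[v_0,2v_0]$ for some $v_0\in[1/\Lambda,\Lambda]$.
\end{definition}

\subsection{Notations}
Throughout, the initialization is $\Lambda$-regular, $\vl\le1/(2\Lambda)$ and $0<\epsilon\le1/16$. We put
\[
T=n^2,\qquad L=\log(1/\epsilon),\qquad K=\Lambda/\vl .
\]
The letters $C,C_0,C_1$ denote universal constants, and $\sP$ denotes a positive quantity bounded by $K^C$. Both $C$ and $\sP$ may change from line to line. Write $g$ for the stacked vector $(g_i)$, and let
\[
u=\log(p^*/p_\theta),\qquad \cI(\theta)=\bE\|\nabla u(X)\|^2,\qquad \cI^*=\bE\|\nabla\log p^*(X)\|^2 .
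\]
The gradient function of \cite{lindsay} is, up to an additive constant, $D_\theta(z)=\bE[\phi_v(X-z)/p_\theta(X)]$. It satisfies
\begin{equation}\label{eq:D}
\hat\pi_i=\frac1nD_\theta(\mu_i),\qquad g_i=\frac vn\nabla D_\theta(\mu_i),\qquad\frac1n\sum_iD_\theta(\mu_i)=1 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Global convergence for population gradient EM}

\begin{theorem}[Global convergence]\label{th:main}
There are universal constants $C_1$ and $C$ such that, for every $G^*$, each of the following holds with probability at least $1-2/n$.
\begin{itemize}
\item[(a)] Let $\vl=\epsilon/(2\Lambda)$ and $\log n\ge(\Lambda/\epsilon)^C$. Then $\hat F(\theta^t)\le\epsilon$ at time $t=\min\{\tau-1,T\}$.
\item[(b)] Let $\vl=\Lambda^{-C_1}L^{-3}$ and $\log n\ge(\Lambda L)^C$. Then $\frac1T\sum_{t<T}\hat F(\theta^t)\le\epsilon$.
\end{itemize}
\end{theorem}

In part (a) the threshold is only a stopping rule, so this is a statement about the plain iteration \eqref{eq:update}. Part (b) shows that continuing with a frozen variance makes the number of components and iterations quasi-polynomial in $1/\epsilon$. It bounds the error of the best iterate and the expected error of a uniformly chosen one.

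Both parts rest on the next theorem. It says that gradient EM does not get stuck at a bad solution with non-degenerate variance. It concerns the iterates themselves, with no reweighting.

\begin{theorem}[No stalling]\label{th:stall}
There is a universal constant $C$ such that, for every $G^*$ and $\vl$, if $\log n\ge K^CL\log L$, then with probability at least $1-1/n-e^{-n}$,
\[
\text{either}\quad\tau\le n^{3/2},\qquad\text{or}\quad F(\theta^t)\le\epsilon\ \text{ for all }n^{3/2}\le t\le T .
\]
\end{theorem}

\begin{remark}
For fixed $\Lambda$ and $\vl$, Theorem~\ref{th:stall} needs $n=(1/\epsilon)^{O(\log\log(1/\epsilon))}$ components. None of our bounds involves the number of true clusters, their smallest weight or their smallest distance.
\end{remark}

\begin{remark}
The conclusions concern the density. For every $v<1$, the mixing density $G^**\phi_{1-v}$ with variance $v$ also reproduces $p^*$. Thus the means of an accurate fit need not cluster at the true centers.
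\end{remark}

The same mechanism works when the data do not come from a mixture at all.

\begin{corollary}\label{cor:general}
Theorem~\ref{th:main}(a) holds for every density $p^*$ supported in $\bB(R)$ with $\sqrt{p^*}\in H^1(\bR^d)$ and $\cI^*\le\Lambda$.
\end{corollary}

\subsection{Finite sample bound for gradient EM}
Sample-based gradient EM replaces the expectations in \eqref{eq:estep} by averages over $N$ i.i.d.\ observations, the same ones at every step. We denote these by $\hat\pi_{N,i}$, $g_{N,i}$ and $\hat v_N$. In the output we use the slightly smoothed weights $(1-1/n)\hat\pi_{N,i}+n^{-2}$.

\begin{theorem}[Convergence for sample-based gradient EM]\label{th:sample}
Let $N\ge n^{30}$ and let the initialization be independent of the sample. Then Theorems~\ref{th:main} and~\ref{th:stall} hold for sample-based gradient EM, with error $\epsilon+2/n$ and probability at least $1-3/n$.
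\end{theorem}

\subsection{Initialization}
Initializing at fresh data points is $\Lambda$-regular, because $p^*(x)\le\exp(R^2/2-\|x\|^2/4)$. For suitable $\Lambda$, so is any non-degenerate Gaussian, or the uniform law on a small ball far from all the data. Some spread is necessary, since means that start equal stay equal. If $G^*$ has $M<d$ atoms, they lie in the span of the top $M$ eigenvectors of $\bE XX^T$ \cite{vempala}. In the population one can therefore project first and replace $d$ by $M$.

\section{Global Convergence of Population Gradient EM}\label{sec:pop}

From here on we assume $\log n\ge K^C$ with $C$ sufficiently large, as we may in all three theorems. In particular, every factor $\sP(\log n)^{\sP}$ that occurs is at most $n^{\vl/100}$. Set
\[
\zeta=n^{-5},\qquad\eta=n^{-\vl/20},\qquad\delta=\eta^{1/3}.
\]
The lemmas and propositions of this section are proved in Appendix~\ref{app:pop}.

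We first find a region that the iterates do not leave. Let $\rho_0=K^{C_0}$, $r_0=2\rho_0$, and
\[
S_{\bmu}(\rho)=\frac1n\sum_i(\|\mu_i\|-\rho)_+,\qquad\beta(\rho)=e^{-\vl\rho^2/16},
\]
\[
\cM(\sigma)=\{\bmu:S_{\bmu}(\rho)\le\beta(\rho)+\sigma\ \text{for all }\rho\ge\rho_0\},\qquad\Theta=\cM(n^{-2})\times[\vl/2,5r_0^2].
\]
The set $\Theta$ is compact and convex. To cover the sample version at the same time, we let the algorithm use any fixed smooth functions $(\tilde g,\tilde v)$ in place of $(g,\hat v)$, provided that on $\Theta$
\begin{equation}\label{eq:adm}
\|(\tilde g,\tilde v)-(g,\hat v)\|+\|\nabla_\theta(\tilde g,\tilde v)-\nabla_\theta(g,\hat v)\|_F\le\zeta .
\end{equation}
The update maps before and after time $\tau$ are $\Phi_1(\theta)=(\bmu+\tilde g,\,v+(\tilde v-v)/n)$ and $\Phi_0(\theta)=(\bmu+\tilde g,\,v)$.

\begin{lemma}\label{lem:region}
The following hold if $C_0$ is large enough.
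\begin{itemize}
\item[(i)] On $\Theta$ we have $\frac1n\sum_i\|\mu_i\|^2\le r_0^2$, $\max_i\|\mu_i\|\le\sP\sqrt{\log n}$, $\hat v\le4r_0^2$, and
\begin{equation}\label{eq:lower}
p_\theta(x)\ge(2\pi v)^{-d/2}e^{-(\|x\|+r_0)^2/(2v)},\qquad u(x)\le\sP(1+\|x\|^2),\qquad F(\theta)\le\sP .
\end{equation}
Moreover $\vol(\Theta)\le e^{\sP n}$.
\item[(ii)] The event $\cE=\{\bmu^0\in\cM(0)\}$ has probability at least $1-1/n$. On $\cE$, for all $s\le t\le T$,
\[
\theta^t\in\Theta,\qquad F(\theta^t)\le F(\theta^s)+1/n,\qquad\sum_{k<T}\|g(\theta^k)\|^2\le\sP .
\]
\end{itemize}
\end{lemma}

The central observation is that $p_\theta$ solves the heat equation in its parameters: $\sum_i\Delta_{\mu_i}p_\theta=2\partial_vp_\theta$. As a result, the divergence of the mean update is proportional to the variance update, apart from one extra term:
\begin{equation}\label{eq:div}
\sum_i\mathrm{div}_{\mu_i}g_i=d\Big(\frac{\hat v}v-1\Big)-\frac1v\,\bE\sum_iw_i^2\|X-\mu_i\|^2 .
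\end{equation}
The last term is small when each data point is shared by many components. This is the main use of over-parameterization.

\begin{proposition}[Volume change]\label{prop:jac}
The maps $\Phi_0$ and $\Phi_1$ are injective on $\Theta$. For $\theta\in\Theta$, with $v^+$ the last coordinate of $\Phi_1(\theta)$,
\[
\det\nabla\Phi_1(\theta)\ge e^{-\eta}\Big(\frac{v^+}v\Big)^{nd},\qquad\det\nabla\Phi_0(\theta)\ge\exp\Big(d\Big(\frac{\hat v}v-1\Big)-\eta\Big).
\]
\end{proposition}

Let $\cJ_t$ be the product of these determinants along the first $t\le T$ steps. The factors before time $\tau$ telescope, so on $\cE$
\begin{equation}\label{eq:Jlower}
\log\cJ_t\ge-\sP n-t\eta+\sum_{\tau\le s<t}d\Big(\frac{\hat v(\theta^s)}{v^s}-1\Big).
\end{equation}
Split $\cE$ according to the value of $\min\{\tau,t\}$. On each of these at most $t+1$ pieces, $\theta^0\mapsto\theta^t$ is a fixed smooth map, injective on the piece, with Jacobian determinant $\cJ_t$. The density of $\theta^0$ is at most $\Lambda e^{\Lambda n}$. Changing variables gives, for every Borel set $\mathcal S\subset\Theta$,
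\begin{equation}\label{eq:Jupper}
\bE\big[\cJ_t\,\mathbf 1\{\cE,\ \theta^t\in\mathcal S\}\big]\le e^{\sP n}\,\vol(\mathcal S).
\end{equation}

The algorithm makes slow progress at a bad point only inside the set
\[
\cB=\Big\{\theta\in\Theta:\ F(\theta)\ge\epsilon,\ \ \frac1n\sum_i\|\nabla D_\theta(\mu_i)\|^2\le\delta^2\Big\}.
\]
For such $\theta$ the function $D_\theta$ is entire and not nearly constant, so its gradient is small only on a small subset of each ball. Half of the means must lie in that subset. This leads to the following bound.

\begin{proposition}[Bad points occupy little volume]\label{prop:bad}
If $A\ge1$ and $\log n\ge K^CAL\log L$, then $\vol(\cB)\le e^{\sP n-An/2}$. Here $C$ and $\sP$ do not depend on $A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:stall}]
Let $T_1=\lfloor n/\eta\rfloor\le n^{3/2}$. On $\cE\cap\{\tau>n^{3/2}\}$, Eq.~\eqref{eq:Jlower} gives $\cJ_t\ge e^{-\sP n}$ for all $t<T_1$. By \eqref{eq:Jupper} and Proposition~\ref{prop:bad}, with $A$ a large enough power of $K$,
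\[
\bP\big(\cE,\ \tau>n^{3/2},\ \theta^t\in\cB\text{ for some }t<T_1\big)\le T_1e^{\sP n-An/2}\le e^{-n}.
\]
On $\cE$, Lemma~\ref{lem:region} provides a time $t<T_1$ with $\|g(\theta^t)\|^2\le\sP/T_1$. At that time, by \eqref{eq:D},
\[
\frac1n\sum_i\|\nabla D_{\theta^t}(\mu_i^t)\|^2=\frac{n\|g(\theta^t)\|^2}{(v^t)^2}\le\sP\eta\le\delta^2 .
\]
If $\theta^t\notin\cB$, it follows that $F(\theta^t)<\epsilon$. Then $F\le\epsilon+1/n\le2\epsilon$ at all later times up to $T$. Replacing $\epsilon$ by $\epsilon/2$ finishes the proof.
\end{proof}

It remains to handle runs in which the variance becomes small. The next lemma shows that a small and decreasing variance certifies a good fit.

\begin{lemma}\label{lem:cert}
For every $\theta$ we have $\hat F\le F$ and
\[
\hat F\le\frac v2\,\cI\le\frac v2\,\cI^*+d\Big(\frac{\hat v}v-1\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
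We work on $\cE$ and on the event of Theorem~\ref{th:stall}. If $\tau>T$, then $\hat F(\theta^T)\le F(\theta^T)\le\epsilon$. Otherwise consider $t=\tau-1$. The variance decreases at this step, so $\hat v(\theta^t)\le v^t+\zeta$. Also $v^t\le2\vl$, because $\vl\ge v^{t+1}\ge(1-1/n)v^t-\zeta$. Since $\cI^*\le\Lambda$, Lemma~\ref{lem:cert} gives $\hat F(\theta^t)\le\Lambda\vl+\sP\zeta\le\epsilon$.
\end{proof}

For part (b) we replace the term $v\cI^*/2$ by an exponentially small one, plus a term that telescopes along the trajectory.

\begin{proposition}\label{prop:small}
There is a universal $C_1\ge3$ such that, if $v\le\Lambda^{-C_1}$ and $\psi=\log(G^**\phi_{1-v})$, then for all $\bmu$
\[
\frac v4\,\cI\le d\Big(\frac{\hat v}v-1\Big)+\sum_i\nabla\psi(\mu_i)\cdot g_i+\exp(-v^{-1/3}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Work on $\cE$. The times $t<n^{3/2}$ contribute at most $\sP n^{-1/2}\le\epsilon/4$ to the average. If $\tau>n^{3/2}$, Theorem~\ref{th:stall} with $\epsilon/2$ bounds the remaining terms.

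Suppose that $\tau\le n^{3/2}$, and let $v=v^\tau$. By \eqref{eq:Jupper} with $\mathcal S=\Theta$ and Markov's inequality, $\log\cJ_T\le\sP n$ outside an event of probability $e^{-n}$. Then \eqref{eq:Jlower} yields
\[
\sum_{\tau\le t<T}d\Big(\frac{\hat v(\theta^t)}v-1\Big)\le\sP n+T\eta .
\]
Let $\Psi(\bmu)=\sum_i\psi(\mu_i)$. We have $|\psi(x)|\le\sP(1+\|x\|^2)$, $\|\nabla\psi(x)\|\le2(\|x\|+R)$ and $\|\nabla^2\psi\|_{op}\le4R^2+2$. So $|\Psi|\le\sP n$ and $\|\nabla\Psi\|\le\sP\sqrt n$ on $\Theta$, and Taylor's theorem gives
\[
\nabla\Psi(\bmu^t)\cdot g(\theta^t)\le\Psi(\bmu^{t+1})-\Psi(\bmu^t)+\sP\|g(\theta^t)\|^2+\sP\sqrt n\,\zeta .
\]
By Lemma~\ref{lem:region}, the sum of the right side over $\tau\le t<T$ is at most $\sP n$. Finally, $v^{-1/3}\ge4L$. Lemma~\ref{lem:cert} and Proposition~\ref{prop:small} now give
\[
\frac1T\sum_{\tau\le t<T}\hat F(\theta^t)\le\frac\sP n+2\eta+2\epsilon^4\le\frac\epsilon2 .
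\]
The total failure probability is at most $1/n+2e^{-n}\le2/n$.
\end{proof}

\section{Sample-based Convergence}\label{sec:sample}

Section~\ref{sec:pop} applies to any update satisfying \eqref{eq:adm}. It therefore suffices to control the empirical update and its derivative uniformly on $\Theta$. The following lemma is proved in Appendix~\ref{app:sample}.

\begin{lemma}[Uniform bound]\label{lem:unif}
If $N\ge n^{30}$, then with probability at least $1-1/n$ the pair $(g_N,\hat v_N)$ satisfies \eqref{eq:adm}, and $|\hat\pi_{N,i}-\hat\pi_i|\le\zeta$ on $\Theta$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
Condition on a sample as in Lemma~\ref{lem:unif}. The initialization is still $\Lambda$-regular, so the bounds of Section~\ref{sec:pop} on $F$ and $\hat F$ hold along the sample-based trajectory. The smoothed weights are at least $(1-1/n)\hat\pi_i$. Using them increases the divergence by at most $-\log(1-1/n)\le2/n$.
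\end{proof}

\section{Concluding Remarks}
Learning a common variance is enough to make over-parameterized gradient EM converge globally on every Gaussian location mixture, with no separation. We have not tried to optimize the exponents or the sample size. Our argument does not cover the exact M-step or a variance fixed at its true value, since the volume change no longer telescopes in those cases. We also do not know whether the variance stays bounded away from zero for suitable initializations. If it does, Theorem~\ref{th:stall} alone gives an almost polynomial rate, with neither freezing nor reweighting.

\appendix
\section{Accompanying Lemmas}

\begin{lemma}\label{lem:gauss}
Let $U\sim G^*$ and $Z\sim\mathcal N(0,I_d)$ be independent. For $c\in[0,1]$ and $s\ge0$, $\bP(\|U+cZ\|>\Lambda+s)\le e^{-s^2/2}$. Also $\|\nabla\log p^*(x)\|\le\|x\|+R$ and $\cI^*\le d$.
\end{lemma}
\begin{proof}
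The first claim is Gaussian concentration, since $R+\sqrt d\le\Lambda$. The others follow from $\nabla\log p^*(x)=\bE[U-x\,|\,U+Z=x]=-\bE[Z\,|\,U+Z=x]$ and Jensen's inequality.
\end{proof}

\begin{lemma}[Gaussian log-Sobolev inequality \cite{gross}]\label{lem:lsi}
If $\varphi=\phi_v(\cdot-\mu)$ and $f$ is a density with $\sqrt f\in H^1_{loc}$, then $\KL(f\|\varphi)\le\frac v2\int f\,\|\nabla\log(f/\varphi)\|^2$.
\end{lemma}

\begin{lemma}[Cartan's estimate, Lecture 11 of \cite{levin}]\label{lem:cartan}
Let $h$ be holomorphic on the disc $|\lambda|\le2er$, with $|h|\le e^H|h(0)|$ there and $h(0)\ne0$. Let $0<\gamma<1$. Then
\[
\log|h(\lambda)|\ge\log|h(0)|-H\log(15e^3/\gamma)
\]
for all $|\lambda|\le r$ outside a family of discs whose radii sum to at most $\gamma r$.
\end{lemma}

\begin{lemma}[From Example 19.7 and Corollary 19.35 of \cite{vdv}]\label{lem:emp}
Let $\theta$ range over a subset of $\bR^k$ of diameter at most $r$. Suppose that $|f_\theta(x)|\le H(x)$ and $|f_\theta(x)-f_{\theta'}(x)|\le H(x)\|\theta-\theta'\|$. Then for i.i.d.\ copies $X_j$ of $X$,
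\[
\bE\sup_\theta\Big|\frac1N\sum_{j=1}^Nf_\theta(X_j)-\bE f_\theta(X)\Big|\le C(1+r)\sqrt{k\,\bE H(X)^2/N}.
\]
\end{lemma}

We also use that a ball of radius $r$ in any dimension has volume at most $e^{\pi r^2}$. This follows from $\int e^{-\pi\|x\|^2}dx=1$.

\section{Proofs in Section~\ref{sec:pop}}\label{app:pop}

\begin{proof}[Proof of Lemma~\ref{lem:region}]
(i) Let $\rho_1=4\sqrt{\log n/\vl}\ge\rho_0$, so that $\beta(\rho_1)=1/n$. Then $\max_i\|\mu_i\|\le\rho_1+nS_{\bmu}(\rho_1)\le\rho_1+2$. Hence
\[
\frac1n\sum_i(\|\mu_i\|-\rho_0)_+^2=2\int_{\rho_0}^{\rho_1+2}S_{\bmu}(\rho)\,d\rho\le1 .
\]
This gives the second moment bound, and with it the volume bound. Since $w_i$ is smaller for means farther from $X$, we have $\sum_iw_i\|X-\mu_i\|^2\le\frac1n\sum_i\|X-\mu_i\|^2$, so $\hat v\le4r_0^2$. The first bound in \eqref{eq:lower} is Jensen's inequality, and the other two follow from $p^*\le(2\pi)^{-d/2}$.

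(ii) By Definition~\ref{def:init}, $\bE e^{\|\mu_i^0\|^2/(2\Lambda)}\le e^{\Lambda^2}$. By Chebyshev's inequality, $\frac1n\sum_ie^{\|\mu_i^0\|^2/(4\Lambda)}\le2e^{\Lambda^2/2}$ with probability at least $1-1/n$. For $\rho\ge2\Lambda$ we have $(s-\rho)_+\le e^{(s^2-\rho^2)/(4\Lambda)}$. So on this event $S_{\bmu^0}(\rho)\le2e^{\Lambda^2/2-\rho^2/(4\Lambda)}\le\beta(\rho)$ for all $\rho\ge\rho_0$.

We claim that for $0\le\sigma\le n^{-2}$ and $v\ge\vl/2$,
\begin{equation}\label{eq:barrier}
\bmu\in\cM(\sigma)\quad\Longrightarrow\quad\bmu+g\in\cM(\sigma+\zeta).
\end{equation}
Fix $\rho\ge\rho_0$, and write $\beta=\beta(\rho)$ and $f(x)=(\|x\|-\rho)_+$. Since $\mu_i+g_i=(1-\hat\pi_i)\mu_i+\bE[w_iX]$ and $f$ is convex,
\begin{equation}\label{eq:flux}
S_{\bmu+g}(\rho)\le S_{\bmu}(\rho)+\frac1n\Big[\bE f(X)-\frac1n\sum_iD_\theta(\mu_i)f(\mu_i)\Big].
\end{equation}
From $p_\theta\le(2\pi v)^{-d/2}$ and a Gaussian integral,
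\[
D_\theta(x)\ge\bE e^{-\|X-x\|^2/\vl}\ge(\vl/4)^{d/2}\exp\Big(-\Big(\frac12-\frac\vl8\Big)(\|x\|+R)^2\Big).
\]
Compare the coefficients of $\rho^2$ and use Lemma~\ref{lem:gauss}. For $C_0$ large we get $\beta\le1/2$, $\beta(\rho+1)\le\beta/8$, and
\begin{equation}\label{eq:tail}
\bE f(X)\le e^{-(\rho-\Lambda)^2/2}\le\min\Big\{\beta^3,\ \frac\beta8\inf_{\bB(\rho+2)}D_\theta\Big\}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\beta\le16n^{-2}$, the increase in \eqref{eq:flux} is at most $\beta^3/n\le\zeta$.
\item If $S_{\bmu}(\rho)\le\beta/2$, then $S_{\bmu+g}(\rho)\le\beta/2+\beta^3\le\beta$.
\item Otherwise $\sigma\le\beta/16$ and $S_{\bmu}(\rho)>\beta/2$. The means outside $\bB(\rho+2)$ contribute at most $2S_{\bmu}(\rho+1)\le3\beta/8$ to $S_{\bmu}(\rho)$, so those inside contribute at least $\beta/8$. By \eqref{eq:tail}, the bracket in \eqref{eq:flux} is not positive.
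\end{itemize}
This proves \eqref{eq:barrier}. By induction, using \eqref{eq:adm} and $0\le\hat v\le4r_0^2$, we get $\bmu^t\in\cM(2t\zeta)$ and $\vl/2\le v^t\le4r_0^2+t\zeta$ for $t\le T$. So $\theta^t\in\Theta$.

For $t<T$, let $\theta'\in\Theta$ be the exact update of $\theta=\theta^t$, frozen or not. As $\hat\pi_i\le1$, we have $\bE\sum_iw_i\|X-\mu_i-g_i\|^2\le d\hat v-\|g\|^2$. As $v'$ lies between $v$ and $\hat v$, we have $\log v'+\hat v/v'\le\log v+\hat v/v$. The usual EM inequality \cite{dempster} then gives
\[
F(\theta)-F(\theta')\ge Q(\theta'|\theta)-Q(\theta|\theta)\ge\|g\|^2/(2v').
\]
On $\Theta$ the gradient $\nabla F=-(g/v,\ d(\hat v-v)/(2v^2))$ has norm at most $\sP$, because $\|g\|^2\le d\hat v$. Hence $F(\theta^{t+1})\le F(\theta^t)-\|g(\theta^t)\|^2/(10r_0^2)+\sP\zeta$. Summing, with $0\le F\le\sP$ and $\sP\zeta T\le1/n$, gives the last two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
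Let $\varphi_i=\phi_v(\cdot-\mu_i)$ and $f_i=w_ip^*/\hat\pi_i=e^u\varphi_i/(n\hat\pi_i)$. Then $p^*=\sum_i\hat\pi_if_i$, and joint convexity gives $\hat F\le\sum_i\hat\pi_i\KL(f_i\|\varphi_i)$. The right side equals $F-\sum_i\hat\pi_i\log(n\hat\pi_i)\le F$. By Lemma~\ref{lem:lsi} it is also at most $\frac v2\sum_i\hat\pi_i\int f_i\|\nabla u\|^2=\frac v2\cI$.

Next let $s=\nabla\log p_\theta$ and $s^*=\nabla\log p^*=s+\nabla u$. We have
\[
\sum_iw_i\big(\|x-\mu_i\|^2/v-d\big)=v\,\Delta p_\theta/p_\theta=v(\mathrm{div}\,s+\|s\|^2).
\]
The field $s$ has bounded derivative, so $\bE\,\mathrm{div}\,s=-\bE[s\cdot s^*]$. Therefore
\begin{equation}\label{eq:varid}
d\Big(\frac{\hat v}v-1\Big)=v\,\bE[s\cdot(s-s^*)]=v\big(\cI-\bE[s^*\cdot\nabla u]\big)\ge\frac v2(\cI-\cI^*).
\end{equation}
This is the last claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jac}}
Put $z_i=(X-\mu_i)/\sqrt v$, $Y=d+\max_i\|z_i\|^2$ and $W=\sum_iw_i^2$. By Lemma~\ref{lem:region}, $Y\le\sP(1+\|X\|)^2\log n$. By \eqref{eq:lower},
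\[
W\le\max_iw_i\le n^{-1}e^{(\|X\|+r_0)^2/\vl}.
\]
So $W\le n^{-1/2}$ unless $\|X\|>\Lambda+\frac12\sqrt{\vl\log n}$. Since $W\le1$ always, Lemma~\ref{lem:gauss} gives $\bE W\le2n^{-\vl/8}$.

Differentiating the membership weights,
\begin{equation}\label{eq:dw}
\nabla_{\mu_j}w_i=\frac{w_i(\mathbf 1_{i=j}-w_j)z_j}{\sqrt v},\qquad\partial_vw_i=\frac{w_i}{2v}\Big(\|z_i\|^2-\sum_jw_j\|z_j\|^2\Big).
\end{equation}
It follows that
\[
\nabla_{\mu_j}g_i=\bE\big[\mathbf 1_{i=j}\,w_i(z_iz_i^T-I_d)-w_iw_jz_iz_j^T\big].
\]
Taking the trace gives \eqref{eq:div}. Inside the expectation, the block diagonal part has Frobenius norm at most $\sqrt WY$. The rank one part has Frobenius norm and trace $\sum_iw_i^2\|z_i\|^2\le\sqrt WY$. The integrand of $\partial_vg$ has norm at most $\sP\sqrt WY^2$, and that of $\nabla_\theta\hat v$ at most $\sP Y^2$. By Cauchy--Schwarz, $\|\nabla_\theta g\|_F$ and the last term of \eqref{eq:div} are at most $\sP n^{-\vl/16}\log^2n$, and $\|\nabla_\theta\hat v\|\le\sP\log^2n$.

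Write the derivative of either map as $I+J$. The last row of $J$ is zero or carries a factor $1/n$. With \eqref{eq:adm} we obtain
\[
\|J\|_F\le\eta/4,\qquad|\tr J-d(\hat v/v-1)|\le\eta/4 .
\]
Since $\Theta$ is convex and $\|J\|_{op}\le1/2$, both maps are injective on $\Theta$. Expanding the logarithm and using $|\tr J^k|\le\|J\|_F^k$ for $k\ge2$,
\[
\log\det(I+J)\ge\tr J-\|J\|_F^2\ge d(\hat v/v-1)-\eta/2 .
\]
This proves the bound for $\Phi_0$. For $\Phi_1$, note in addition that
\[
nd\log(v^+/v)\le nd(v^+/v-1)=d(\tilde v/v-1)\le d(\hat v/v-1)+\eta/2 .
\]
Combining the last two displays completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:bad}}
Extend $\phi_v$ to an entire function on $\bC^d$. For real $x$ it satisfies $|\phi_v(x-z)|=\phi_v(x-\mathrm{Re}\,z)\,e^{\|\mathrm{Im}\,z\|^2/(2v)}$. For real $x$ and $y$, \eqref{eq:lower} gives
\[
\phi_v(x-y)/p_\theta(x)\le\exp\big(\big[2\|x\|(r_0+\|y\|)+r_0^2\big]/\vl\big).
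\]
By Lemma~\ref{lem:gauss} and Cauchy's inequalities, $D_\theta$ is therefore entire, and
\begin{equation}\label{eq:growth}
|D_\theta(z)|+\|\nabla D_\theta(z)\|\le e^{\sP(1+\|z\|^2)}\qquad(\theta\in\Theta,\ z\in\bC^d).
\end{equation}
In this subsection $\rho=K^C\sqrt L\ge2r_0$, with $C$ large enough for the next lemma. The hypothesis of the proposition lets us assume $n^{-2}\le\epsilon/16$.

\begin{lemma}\label{lem:nonflat}
If $\theta\in\Theta$ and $F(\theta)\ge\epsilon$, there is $z_0\in\bC^d$ with $\|z_0\|\le\rho$ and $\|\nabla D_\theta(z_0)\|\ge\epsilon/(8\rho)$.
\end{lemma}
\begin{proof}
The fraction of means outside $\bB(\rho)$ is at most $S_{\bmu}(\rho-1)\le\epsilon/8$. By \eqref{eq:D}, some mean in $\bB(\rho)$ has $D_\theta(\mu_i)\le1+\epsilon/4$. If the lemma fails, then $|D_\theta|\le1+\epsilon/2$ on the complex ball of radius $\rho$. We show that this forces $F<\epsilon$.

Take $U,Z$ as in Lemma~\ref{lem:gauss} and put $V=U+\sqrt{1-v}\,Z$, where the root is imaginary if $v>1$. In both cases a Gaussian integral gives $\bE\phi_v(x-V)=p^*(x)$. Note also that $D_\theta(z)=\int e^{u(x)}\phi_v(x-z)\,dx$.

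Suppose $v\le1$. Let $\tilde p(x)=\bE[\phi_v(x-V)\mathbf 1\{\|V\|\le\rho\}]\le p^*(x)$. By \eqref{eq:lower} and Cauchy--Schwarz,
\begin{align*}
F&\le\int\tilde p\,(e^u-1)+\sP\int(p^*-\tilde p)(1+\|x\|^2)\\
&\le\bE\big[(D_\theta(V)-1)\mathbf 1\{\|V\|\le\rho\}\big]+\sP\,\bP(\|V\|>\rho)^{1/2}\le\frac\epsilon2+\frac\epsilon4 .
\end{align*}

Suppose $v>1$. Then $\int e^{u(x)}|\phi_v(x-V)|\,dx=D_\theta(U)\,e^{(v-1)\|Z\|^2/(2v)}$, and $D_\theta(U)\le e^{\sP}$. Multiplying the law of $Z$ by the exponential factor gives $v^{d/2}$ times the law of $\sqrt vZ$. So Fubini's theorem applies, and
\[
F\le\int p^*(e^u-1)=\bE D_\theta(V)-1\le\frac\epsilon2+e^{\sP}\,\bP(R+v\|Z\|>\rho)\le\frac\epsilon2+\frac\epsilon4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sublevel}
If $\theta\in\Theta$, $F(\theta)\ge\epsilon$ and $\log n\ge K^CAL\log L$, then $E_\theta=\{x\in\bB(2r_0):\|\nabla D_\theta(x)\|\le3\delta\}$ has volume at most $e^{-A}$.
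\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nonflat} and \eqref{eq:growth}, there are a partial derivative $f$ of $D_\theta$ and a number $1\le H\le\sP L$ such that $|f(z_0)|\ge e^{-H}$, and $|f(z)|\le e^H$ for $\|z\|\le20\rho$.

We first pass to a real point. Apply Lemma~\ref{lem:cartan} to $\lambda\mapsto f(z_0+\lambda\,\mathrm{Im}\,z_0)$ with $r=2$ and $\gamma=1/4$. The exceptional discs cannot cover the segment $-\mathrm i+[-1,1]$, on which the argument of $f$ is real. So some $x_0\in\bB(2\rho)$ has $|f(x_0)|\ge e^{-CH}$.

Now apply Lemma~\ref{lem:cartan} to $\lambda\mapsto f(x_0+\lambda\omega)$ with $r=3\rho$, for each real unit vector $\omega$. We get $\log|f|\ge-CH\log(e/\gamma)$ for $\lambda\in[0,3\rho]$, except on a set of length at most $6\rho\gamma$. The surface area of the unit sphere is bounded uniformly in $d$. In polar coordinates about $x_0$, the part of $\bB(\rho)$ where this bound fails thus has volume at most $C(3\rho)^d\gamma$. Choose $\gamma$ so that this equals $e^{-A}$. Then $CH\log(e/\gamma)\le\sP AL\log L<\log(1/(3\delta))$, so the bound fails at every point of $E_\theta$.
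\end{proof}

The set $E_\theta$ depends on the means, so we discretize. By \eqref{eq:growth}, each coordinate of $\nabla D_\theta(x)$ has an expansion $\sum_\alpha c_\alpha(x/2r_0)^\alpha$ with $|c_\alpha|\le e^{\sP}2^{-|\alpha|}$. Let $\ell=\lceil\log n\rceil$. On $\bB(2r_0)$, the terms with some $\alpha_j\ge\ell$ contribute at most $n^{-1/2}$. Round the remaining $d\ell^d$ coefficients to multiples of $1/n$. This divides $\cB$ into at most $(ne^{\sP})^{d\ell^d}\le e^n$ classes. Within a class, the functions $\nabla D_\theta$ differ on $\bB(2r_0)$ by at most $d(2n^{-1/2}+\ell^d/n)\le\delta$.

Fix a class and a member $\theta'$ of it. For any $\theta$ in the class, Markov's inequality shows that at most $n/4$ means lie outside $\bB(2r_0)$, and at most $n/4$ have $\|\nabla D_\theta(\mu_i)\|>2\delta$. Hence at least $n/2$ of the means lie in $E_{\theta'}$. There are at most $2^n$ choices for their indices. The other means, stacked into one vector, lie in a ball of radius $r_0\sqrt n$. Therefore
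\[
\vol(\cB)\le e^n\cdot2^n\cdot e^{-An/2}\cdot e^{\pi r_0^2n}\cdot5r_0^2\le e^{\sP n-An/2},
\]
as claimed.\qed

\subsection{Proof of Proposition~\ref{prop:small}}
Both $p_\theta$ and $p^*=e^\psi*\phi_v$ are mixtures of translates of $\phi_v$. Given an observation $y$, denote the two posterior expectations of a function $f$ of the latent mean $x$ by
\[
\post f=\sum_iw_i(y;\theta)f(\mu_i),\qquad\post f^*=\frac1{p^*(y)}\int f(x)\phi_v(y-x)e^{\psi(x)}dx .
\]
Direct calculation gives $\post{\nabla\psi}^*=\nabla\log p^*(y)$ and $\post x-\post x^*=-v\nabla u(y)$. Integration by parts gives $g_i=v\,\bE[w_i\nabla u]$. Moreover $\nabla\psi(x)=(m(x)-x)/(1-v)$, where
\[
m(x)=\frac{\int a\,e^{(a\cdot x-\|a\|^2/2)/(1-v)}\,G^*(da)}{\int e^{(a\cdot x-\|a\|^2/2)/(1-v)}\,G^*(da)}.
\]
Put $b(y)=\post m-\post m^*$. Combining these identities with the equalities in \eqref{eq:varid},
\begin{align*}
d\Big(\frac{\hat v}v-1\Big)+\sum_i\nabla\psi(\mu_i)\cdot g_i&=v\,\cI+v\,\bE\big[\nabla u\cdot(\post{\nabla\psi}-\post{\nabla\psi}^*)\big]\\
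&=\frac v{1-v}\big(\cI+\bE[\nabla u\cdot b]\big)\ge\frac v{2(1-v)}\big(\cI-\bE\|b\|^2\big).
\end{align*}
It therefore suffices to prove
\begin{equation}\label{eq:comm}
\bE\|b(X)\|^2\le\tfrac12\cI+\exp(-v^{-1/3}).
\end{equation}
We approximate $m$ by a sum of exponentials, whose posterior expectations are explicit.

\emph{Step 1: approximation.} Fix a coordinate $m_j$ and a point $y\in\bR^d$. On the complex polydisc of radius $1/(2\Lambda)$ about $y$, the exponents defining $m$ have imaginary part at most $1$ in absolute value. As $\cos1>1/2$, the function $m_j$ is holomorphic there and $|m_j|\le2R\le\Lambda$. So the coefficient of $h^\alpha$ in $m_j(y+h)$ is at most $\Lambda(2\Lambda)^{|\alpha|}$ in absolute value.

Let $\kappa=2\pi\Lambda^2$ and $t_k=\sinh(\kappa h_k)$. The Taylor coefficients of $\mathrm{arsinh}$ have absolute sum $\arcsin1=\pi/2$. Substituting $h_k=\kappa^{-1}\mathrm{arsinh}(t_k)$ gives, for real $h$ with $\|t\|_\infty\le1$,
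\[
m_j(y+h)=\sum_\alpha c_\alpha(y)t^\alpha,\qquad|c_\alpha(y)|\le\bar c_\alpha,\qquad\sum_\alpha\bar c_\alpha\le\Lambda\Big(1-\frac1{2\Lambda}\Big)^{-d}\le2\Lambda,
\]
with $\bar c_\alpha$ independent of $y$. Keep the terms with $|\alpha|<\ell:=\lfloor1/(2\kappa\sqrt v)\rfloor$. The error is at most $3\Lambda\|t\|_\infty^\ell$ for all real $h$; when $\|t\|_\infty>1$ this follows from $|m_j|\le\Lambda$. With $s=|h_k|/(2\sqrt v)$ we have $\kappa|h_k|\le s/\ell$, so $|t_k|^\ell\le(s/\ell)^\ell e^s\le e^{2s-\ell}$. Each $t^\alpha$ is a combination of exponentials $e^{\omega\cdot h}$, with $\|\omega\|_1\le\kappa|\alpha|$, whose coefficients have absolute sum $1$. Hence for all real $h$,
\begin{equation}\label{eq:approx}
\Big|m_j(y+h)-\sum_\omega a_\omega(y)e^{\omega\cdot h}\Big|\le3\Lambda e^{-\ell}\sum_{k=1}^de^{|h_k|/\sqrt v}.
\end{equation}
Here $\omega$ runs over a fixed finite subset of $\{\|\omega\|_1\le v^{-1/2}\}$, and $|a_\omega(y)|\le\bar a_\omega$ with $\sum_\omega\bar a_\omega\le2\Lambda$.

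\emph{Step 2: shifts.} For $\|y\|\le v^{-1/2}$ and $\|a\|\le\sqrt v$, Lemma~\ref{lem:gauss} gives $|\log p^*(y+a)-\log p^*(y)|\le2$. Integrating $\nabla u$ along segments and changing variables, we get
\begin{equation}\label{eq:shift}
\bE\big[(u(X+a)-u(X))^2\,\mathbf 1\{\|X\|\le v^{-1/2}\}\big]\le e^2v\,\cI .
\end{equation}
With $h=x-y$, completing the square gives
\begin{equation}\label{eq:mgf}
\post{e^{\omega\cdot h}}^*=e^{v\|\omega\|^2/2}\,\frac{p^*(y+v\omega)}{p^*(y)},\qquad\post{e^{\omega\cdot h}}=\post{e^{\omega\cdot h}}^*\,e^{u(y)-u(y+v\omega)} .
\end{equation}
Call $y$ good if $\|y\|\le v^{-1/2}$ and $|u(y\pm\sqrt v\,e_k)-u(y)|\le1$ for every coordinate vector $e_k$. By \eqref{eq:shift} and Lemma~\ref{lem:gauss}, $X$ fails to be good with probability at most $2de^2v\cI+e^{-1/(8v)}$.

\emph{Step 3: conclusion.} If $y$ is good, both quantities in \eqref{eq:mgf} are at most $e^4$ at the vertices of $\{\|\omega\|_1\le v^{-1/2}\}$. By convexity in $\omega$, the same holds on this whole set. They therefore differ there by at most $e^4|u(y+v\omega)-u(y)|$. Taking both posterior expectations in \eqref{eq:approx},
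\[
|b_j(y)|\le e^4\sum_\omega\bar a_\omega|u(y+v\omega)-u(y)|+12e^4\Lambda d\,e^{-\ell}.
\]
For all other $y$ we use $\|b(y)\|\le2R$. Minkowski's inequality and \eqref{eq:shift} now give $\bE\|b\|^2\le C\Lambda^5(v\cI+e^{-\ell})$. Since $\ell\ge v^{-1/2}/(4\pi\Lambda^2)-1$, this implies \eqref{eq:comm} when $v\le\Lambda^{-C_1}$ and $C_1$ is large.\qed

\subsection{Proof of Corollary~\ref{cor:general}}
We go through the places where the proof of Theorem~\ref{th:main}(a) used the form of $p^*$. The tail bound on $X$ is now trivial, and $\cI^*\le\Lambda$ is assumed. The integration by parts and the use of Lemma~\ref{lem:lsi} in Lemma~\ref{lem:cert} are valid because $\sqrt{p^*}\in H^1$. In \eqref{eq:flux} we have $\bE f(X)=0$, so \eqref{eq:barrier} is immediate. Lemma~\ref{lem:lsi} with $\varphi=\phi_1$ gives $\int p^*\log p^*\le\sP$, so $F\le\sP$ still holds on $\Theta$.

Finally, Lemma~\ref{lem:nonflat} has a direct proof that does not need the pointwise bound on $u$. By the first bound in \eqref{eq:lower}, for real $x$ with $\|x\|\ge\rho$,
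\[
D_\theta(x)\le\exp\Big(\frac{(R+r_0)^2-(\|x\|-R)^2}{2v}\Big)\le\frac12 .
\]
By \eqref{eq:D} some mean has $D_\theta(\mu_i)\ge1$, and it must lie in $\bB(\rho)$. Hence $\|\nabla D_\theta\|\ge1/(4\rho)$ somewhere in $\bB(\rho)$. The rest of the proof is unchanged.\qed

\section{Proofs for sample-based gradient EM}\label{app:sample}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
Let $f_\theta(x)$ be a coordinate of one of the integrands in \eqref{eq:estep}, or a first partial derivative in $\theta$ of such a coordinate. There are at most $n^3$ such functions. With $Y$ as in the proof of Proposition~\ref{prop:jac}, Eq.~\eqref{eq:dw} shows that the first and second partial derivatives of $w_i$ are bounded by $\sP Yw_i$ and $\sP Y^2w_i$. So on $\Theta$, both $f_\theta(x)$ and its partial derivatives are bounded by $\sP Y^3\le n(1+\|x\|)^6$.

The set $\Theta$ is convex, of dimension at most $n^2$ and diameter at most $n$. Apply Lemma~\ref{lem:emp} with $H(x)=n^2(1+\|x\|)^6$. The sum of all the uniform deviations has expectation at most $\sP n^7/\sqrt N\le n^{-6}$. By Markov's inequality it is at most $\zeta$ with probability at least $1-1/n$.
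\end{proof}

\end{document}
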